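# Optimal Cutoffs and Undecidability for Guarded Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khalimov's dissertation gives cutoffs for liveness and for deadlock detection in guarded protocols. One of these cutoffs is not known to be tight, and three need restrictions on the guards or on the runs. We treat all four. For disjunctive systems without fairness, we lower the deadlock cutoff from $2|B|-1$ to $|B|+1$ and show that this is optimal. For conjunctive systems, deadlock detection is undecidable as soon as a guard may exclude two states. Hence no computable cutoff exists, which refutes a conjecture of the dissertation. If guards exclude at most one state, the problem is decidable under strong fairness, even for non-initializing runs. Finally, on such runs, fair LTL\X properties of conjunctive systems have exponential cutoffs, and exponential growth is unavoidable.

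## 1 Introduction

In a guarded protocol, a process may take a transition if some other process is in a given set of states (a disjunctive guard), or if all other processes are (a conjunctive guard). We consider systems with one copy of a template $A$ and $n$ copies of a template $B$. A cutoff is a value of $n$ beyond which the answer to a verification question no longer changes. A computable cutoff reduces parameterized verification to finitely many finite-state checks.

Emerson and Kahlon [4] proved the first cutoffs for this model. The main result on guarded systems in Khalimov's dissertation [12], joint with Außerlechner and Jacobs [1], is a table of cutoffs that also covers open systems, fairness and local deadlocks.

**Motivation.** That table leaves three questions.

1. The optimal deadlock cutoff for disjunctive systems without fairness is only located between $|B|$ and $2|B|-1$. Finding it is posed as an open problem in [12].
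2. The deadlock cutoffs for conjunctive systems require that each guard excludes at most one state. It is conjectured in [1, 12] that the methods extend to general guards, with larger cutoffs.
3. The conjunctive cutoffs under fairness require initializing runs.

**Contributions.**

- We answer the first question: the optimal cutoff is $|B|+1$.
- We refute the conjecture, and locate the border of decidability between one and two excluded states, both with and without strong fairness.
- We drop the initializing assumption. Deadlock detection in 1-conjunctive systems stays decidable, while the cutoff for fair LTL\X properties becomes exponential.

## 2 Related Work

The closest work is by Jacobs and Sakr [10], who refine the cutoffs of [1] using the structure of the templates. Their disjunctive cutoff for global deadlocks is $|B|+|\mathcal N^*|$, where $\mathcal N^*$ is a set of states that can have size linear in $|B|$. Their cutoff for local deadlocks depends on the number of guards. For conjunctive systems they handle several classes beyond the 1-conjunctive one, prove a quadratic lower bound for local deadlocks, and leave the general case open. Jacobs, Sakr and Völp [11] give an algorithm for global deadlocks in disjunctive systems, and prove undecidability for broadcast protocols.

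Disjunctive systems are closely related to immediate observation nets. For these, Esparza, Raskin and Weil-Kennedy [7] prove a pruning theorem with a cubic bound, and Raskin and Weil-Kennedy [14] use maximum flows for a restricted reachability problem. Our Lemma 2 is a linear pruning statement. Its proof is the classical augmenting-path argument for minimum flows [8], applied to a run.

Emerson and Kahlon [5] prove undecidability when both kinds of guards are present, or when specifications may use the next-time operator. Our reduction needs neither. The idea of restarting a counter machine forever, so that an unreliable beginning does not matter, is known from liveness of broadcast protocols [6]; see also [2] on periodic configurations. Our exponential upper bound is a reduction to the sequential flow problem of Colcombet, Fijalkow and Ohlmann [3], and uses a theorem of Gimbert, Mascle and Totzke [9].

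## 3 Preliminaries

We use the model of [12].

**Systems.** A template $U\in\{A,B\}$ has a finite set $Q_U$ of states, an initial state $\mathsf{init}_U$, a finite input alphabet, and transitions $(q,\sigma,g,q')$ with input $\sigma$ and guard $g\subseteq Q_A\,\dot\cup\,Q_B$. We put $|U|=|Q_U|$ and write $\mathsf{init}$ for $\mathsf{init}_B$. A template is *closed* if it has no inputs. For $n\ge1$, the system $(A,B)^{(1,n)}$ interleaves the processes $A,B_1,\dots,B_n$, one move per step.

A process *sees* a state if another process is in it. In a *disjunctive* system, the guard $g$ holds if the moving process sees some state of $g$. In a *conjunctive* system, it holds if the process sees only states of $g$. A transition is *unguarded* if $g$ contains all states.

Conjunctive guards always contain both initial states. We write $\neg X$ for the conjunctive guard that *excludes* exactly the states in $X$. A system is *$j$-conjunctive* if every guard excludes at most $j$ states.

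**Runs.** The environment gives each process an input, and may change it only when that process moves. A process is *enabled* if it has a transition for its state and input whose guard holds. A *run* is a maximal sequence of steps from the initial state. A run is

- *globally deadlocked* if it is finite;
- *locally deadlocked* if it is infinite and some process is disabled from some moment on;
- *unconditionally fair* if every process moves infinitely often;
- *strong-fair* if it is infinite and every process that is enabled infinitely often moves infinitely often;
- *initializing* if every process that moves infinitely often visits its initial state infinitely often.

A *deadlock* is a globally or locally deadlocked run. Under strong fairness, only finite and strong-fair runs count. *Parameterized deadlock detection* asks, given $A$, $B$ and $n_0$, whether $(A,B)^{(1,n)}$ has a deadlock for some $n\ge n_0$.

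**Specifications and cutoffs.** Let $h$ be an LTL\X formula over the states and inputs of $A,B_1,\dots,B_k$. Then $\mathsf E_{uncond}\,h$ says that some unconditionally fair run satisfies $h$, and $\mathsf A_{uncond}\,h$ says that all do. We define $\mathsf A_{strong}\,h$ likewise. A number $c$ is a *cutoff* for $(A,B)$ and a property if, for all $n\ge c$, the property holds in $(A,B)^{(1,n)}$ exactly when it holds in $(A,B)^{(1,c)}$.

## 4 New Cutoff Results

| Systems | Question | Cutoff in [1, 12] | This paper |
|---|---|---|---|
| disjunctive | deadlock, no fairness | $2\lvert B\rvert-1$ | $\lvert B\rvert+1$, tight |
| conjunctive | deadlock, no fairness | $2\lvert B\rvert-2$ if 1-conjunctive | undecidable |
| conjunctive | deadlock, strong fairness | $2\lvert B\rvert-2$ if 1-conjunctive and initializing | undecidable; decidable if 1-conjunctive |
| conjunctive | LTL\X, unconditional fairness | $k+1$ if initializing | exponential |

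All upper bounds hold for open systems. All lower bounds use closed ones.

**Theorem 1.** *For disjunctive systems without fairness, $|B|+1$ is a cutoff for global deadlocks, for local deadlocks, and for deadlocks. In each case it is optimal for every size $|B|\ge2$.*

**Theorem 2.** *From a two-counter machine $M$ one can compute closed 2-conjunctive templates $(A,B)$ with $|A|=1$ such that:*

1. *no system $(A,B)^{(1,n)}$ has a global deadlock;*
2. *if $(A,B)^{(1,n)}$ has a local deadlock, then $M$ halts within $n$ steps;*
3. *if $M$ halts, then for all large $n$ the system $(A,B)^{(1,n)}$ has a locally deadlocked run that is strong-fair and initializing.*

*Hence parameterized detection of deadlocks, and of local deadlocks, is undecidable for 2-conjunctive systems and has no computable cutoff. This holds with or without strong fairness, and with or without the restriction to initializing runs.*

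**Theorem 3.** *Let $(A,B)$ be 1-conjunctive with $|B|\ge3$. If $(A,B)^{(1,n)}$ has a deadlock under strong fairness, then so does $(A,B)^{(1,c)}$ whenever $2|B|-2\le c\le n$. Hence parameterized deadlock detection under strong fairness is decidable for all 1-conjunctive systems.*

Without fairness, the 1-conjunctive case is decidable by [1].

For the last theorem, let $\mathcal H$ be a Büchi automaton that reads moves of $(A,B)^{(1,k)}$ and accepts exactly the unconditionally fair runs that satisfy $h$. We require that it has one initial state $y_0$, and that its states record the current local states of $A,B_1,\dots,B_k$. For fixed $h$, the usual product construction gives such an automaton of size polynomial in the descriptions of $A$ and $B$.

**Theorem 4.** *For conjunctive systems, $\mathsf E_{uncond}\,h$ has a cutoff $k+2^{\mathrm{poly}(|\mathcal H||B|)}$. Conversely, for every $b\ge3$ there are conjunctive templates with $|A|=|B|=b$ for which every cutoff for $\mathsf E_{uncond}\,\mathit{true}$ exceeds $2^{b-3}$.*

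By negation, this also covers $\mathsf A_{uncond}$.

## 5 Proof Structure

As in [4, 12], a *monotonicity* lemma transfers a behaviour to larger systems, a *bounding* lemma transfers it to smaller ones, and a *tightness* example gives a lower bound. We use four standard facts.

**Inputs.** Any sequence of moves that respects the guards can be supplied with inputs: give each process the input of its next move. A process that never moves again may get any *final input*. So we specify only moves and final inputs.

**Exchange.** Two $B$-processes in the same state may exchange their future moves. This does not change the number of processes in any state at any moment.

**Cloning.** In a disjunctive system we may add a *clone* of a $B$-process, which repeats each move of that process immediately after it. The process that satisfied the guard has not moved, so the guard holds again. The clone may also stop forever at any point.

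**Deletion.** In a conjunctive system, deleting a $B$-process and its moves preserves the guards of all remaining moves. So does adding a process that waits in $\mathsf{init}$.

## 6 Proof Techniques for Disjunctive Systems

**Lemma 1 (Monotonicity: Disj, Deadlocks, Unfair; cf. [12]).** *Let $n\ge|B|+1$. If $(A,B)^{(1,n)}$ has a global (local) deadlock, then $(A,B)^{(1,n+1)}$ has a global (local) deadlock.*

*Proof.* In a global deadlock, two $B$-processes end in the same state. Clone one of them, with the same final input. At the end no process sees a new state, and the clone sees what its original sees.

If a process $p$ is locally deadlocked, clone a $B$-process other than $p$. Eventually $p$ sees only states that it saw while deadlocked in the given run. ∎

The construction in [12] keeps some processes unchanged and adds one further process per visited state, which causes the factor two. We instead reroute all processes together.

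**Lemma 2 (Pruning).** *Suppose that a finite sequence of moves leads $(A,B)^{(1,n)}$ from its initial state to a state with $\mu(q)$ processes in each $q\in Q_B$. Let $\lambda:Q_B\to\mathbb N_0$ satisfy $\lambda\le\mu$ and*
$$n>\sum_{q\in Q_B}\max\{1,\lambda(q)\}.$$
*Then $(A,B)^{(1,n-1)}$ can reach, with the same moves of $A$, a state with counts $\mu'$ such that $\lambda\le\mu'\le\mu$.*

*Proof.* Number the moves $1,\dots,m$. Build a directed multigraph with nodes $(q,t)$ for $q\in Q_B$ and $0\le t\le m$, and an additional sink. The source is $(\mathsf{init},0)$. The edges are:

- a *waiting edge* $(q,t-1)\to(q,t)$ for all $q$ and $t\ge1$;
- a *move edge* $(q,t-1)\to(q',t)$ if move $t$ takes a $B$-process from $q$ to $q'$;
- a *final edge* from each $(q,m)$ to the sink.

The $B$-processes define an integer flow $f$ of value $n$.

We put lower bounds $\ell$ on the edges. For each move $t$, fix a *witness*: a process other than the mover whose state lies in the guard. If the witness is a $B$-process in state $r$, set $\ell=1$ on the waiting edge $(r,t-1)\to(r,t)$. Set $\ell=\lambda(q)$ on the final edge of $q$, and $\ell=0$ elsewhere. Then $f\ge\ell$.

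Let $R$ be the set of nodes reachable from the source by following edges with $f>\ell$ forwards and arbitrary edges backwards. Suppose the sink is not in $R$. No edge enters $R$, and every edge that leaves $R$ has $f=\ell$. So $n$ is the sum of $\ell$ over the edges leaving $R$.

For each $q$, the waiting edges of $q$ followed by its final edge form a directed path. This path never enters $R$, so it leaves $R$ at most once. Move edges have $\ell=0$. Hence $n\le\sum_q\max\{1,\lambda(q)\}$, a contradiction.

So there is a simple path of the described kind from the source to the sink. Decrease $f$ by one on its forward edges and increase $f$ by one on its backward edges. The result is an integer flow $f'\ge\ell$ of value $n-1$. Only the last edge of the path is a final edge, and it is used forwards. Thus the values $\mu'$ of $f'$ on the final edges satisfy $\lambda\le\mu'\le\mu$.

Now execute $f'$ for $t=1,\dots,m$. If move $t$ belongs to $A$, let $A$ make it. Otherwise let $j\ge0$ be the value of $f'$ on the move edge, and let $j$ processes take that transition one after another. The guard holds each time. Indeed, either the witness was $A$, which is in the same state as before, or $f'\ge\ell$ provides a process that waits in the state of the witness. ∎

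**Lemma 3 (Bounding: Disj, Deadlocks, Unfair).** *Let $n\ge|B|+1$. If $(A,B)^{(1,n)}$ has a global (local) deadlock, then $(A,B)^{(1,|B|+1)}$ has a global (local) deadlock.*

*Proof.* **Global deadlocks.** Apply Lemma 2 with $\lambda=0$ until $|B|+1$ copies of $B$ remain. Since $\mu'\le\mu$, they can be matched to distinct original processes with the same final states. Give them, and $A$, the corresponding final inputs. Each process sees a subset of what its counterpart saw, so all are disabled.

**Local deadlocks.** Let $p$ be deadlocked in state $q$ in an infinite run $x$. Choose a moment $d$ from which $p$ is disabled and after which only infinitely moving processes move. Let $u$ be an infinitely moving process, and take $u=A$ if possible. Let $V$ be the set of states visited from $d$ on by $B$-processes other than $p$. Put $V^+=V\cup\{q\}$ if $p$ is a $B$-process, and $V^+=V$ otherwise.

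Choose $d'\ge d$ such that every state of $V$ has such a visit between $d$ and $d'$. Take $x$ up to $d'$, and for each $r\in V$ add a clone that stops in $r$. In the state reached, every $B$-process other than $p$ is in $V$.

Let $\lambda$ be the indicator function of $V^+$, increased by one at the current state of $u$ if $u$ is a $B$-process. The clones, $p$ and $u$ show that $\lambda\le\mu$. Also $\sum_r\max\{1,\lambda(r)\}\le|B|+1$. So we can apply Lemma 2 until exactly $|B|+1$ copies of $B$ remain.

Since $\lambda\le\mu'\le\mu$, we can pick distinct processes $p'$ and $u'$ in the states of $p$ and $u$ such that:

- every state of $V^+$ holds a process other than $u'$;
- every $B$-process other than $p'$ is in $V$.

From now on only $u'$ moves, and it replays the moves of $u$ after $d'$. Consider one such move. If its witness in $x$ was a $B$-process, then the witness's state lies in $V^+$, and $u'$ sees it. If the witness was $A$, then $u\ne A$, so $A$ does not move after $d$ in $x$ and is still a witness. We thus obtain an infinite run.

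Give $p'$ the final input of $p$. Every state that $p'$ sees from now on was seen by $p$ at some moment $\ge d$ in $x$. Hence $p'$ stays disabled. ∎

**Tightness 1 (Disj, Deadlocks, Unfair).** *For each $b\ge2$ and each of the three questions in Theorem 1, there are templates with $|B|=b$ for which the answers at $n=b$ and $n=b+1$ differ.*

*Proof.* A *ring* of length $m$ has states $1,\dots,m$, initial state $1$, and transitions $i\to i+1$ (cyclically) with guard $\{i\}$. Any $m+1$ processes can move in it forever, because two of them always share a state. Conversely, an infinite sequence of ring moves uses every ring transition, and a ring move never empties a state. So it needs at least $m+1$ processes.

For global deadlocks, let $B$ be a ring of length $b$, and let $A$ have no transitions. A global deadlock exists exactly when $n\le b$.

For the other two questions, let $A$ have unguarded transitions $\mathsf{init}_A\to a$ and $a\to a$. Let $B$ consist of a ring of length $b-1$, a state $z$, unguarded transitions from all ring states to $z$, and a loop on $z$ with guard $\{z,a\}$. Since $A$ is always enabled, there is no global deadlock.

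A process is disabled exactly when it is alone in $z$ and $A$ is in $\mathsf{init}_A$. A local deadlock therefore consists of one process in $z$ and infinitely many ring moves. This is possible exactly when $n\ge b+1$. ∎

Lemmas 1 and 3 and Tightness 1 prove Theorem 1.

## 7 Proof Techniques for Conjunctive Systems

### 7.1 Deadlocks with Two Excluded States: Undecidability

A conjunctive guard can only test that states are empty. But if a process with a transition guarded by $\neg\{u,v\}$ stays disabled, then $u$ or $v$ is occupied at every moment. We use such conditions to force an exact simulation of a counter machine, whose control location is represented by the unique *empty* state in a set of states.

These conditions hold only from some moment on, so we first put the machine into a form that tolerates an arbitrary start.

A *counter graph* is a finite directed graph whose edges are labelled $\mathsf{skip}$, $\mathsf{inc}\,Z$, $\mathsf{dec}\,Z$ or $\mathsf{zero}\,Z$, for counters $Z$ ranging over $\mathbb N_0$. A computation follows edges. An edge $\mathsf{dec}\,Z$ requires $Z>0$, and an edge $\mathsf{zero}\,Z$ requires $Z=0$.

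A two-counter machine $M$ is a counter graph over $Z_1,Z_2$ with a start node $s$ and a node $\mathit{halt}$ without outgoing edges. Every other node has either a single outgoing edge $\mathsf{inc}\,Z$, or two outgoing edges $\mathsf{dec}\,Z$ and $\mathsf{zero}\,Z$. It is undecidable whether $M$ reaches $\mathit{halt}$ from $(s,\mathbf 0)$ [13].

**Lemma 4 (Normal form).** *From $M$ one can compute a counter graph $G$ with a node $s$ such that:*

- **(a)** *Ignoring directions, $G$ has no loops, no parallel edges and no triangles.*
- **(b)** *If $G$ has an infinite computation, from any configuration, in which all counters stay at most $n$, then $M$ halts within $n$ steps.*
- **(c)** *If $M$ halts, then some computation from $(s,\mathbf 0)$ to $(s,\mathbf 0)$ enters every node of $G$.*
- **(d)** *For each counter $Z$, either no $\mathsf{dec}\,Z$ edge starts at a node with an incoming increment edge, or no $\mathsf{inc}\,Z$ edge ends at a node with an outgoing decrement edge.*

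*Proof.* Add counters $T=Z_3$ and $P=Z_4$. Write $u\,[\alpha,\beta,\gamma]\,v$ for a path from $u$ to $v$ through three fresh nodes, whose four edges are labelled $\alpha,\beta,\gamma,\mathsf{skip}$. We build $G$ in three steps.

1. *Simulation.* Replace each edge of $M$ from $u$ to $v$ with label $\alpha$ by $u\,[\alpha,\mathsf{inc}\,T,\mathsf{skip}]\,v$. Let $v_1,\dots,v_m$ be all nodes of the result.

2. *Tour.* Add nodes $r_1,\dots,r_4$ and the paths
   - $\mathit{halt}\,[\mathsf{skip},\mathsf{inc}\,T,\mathsf{inc}\,P]\,v_1$,
   - $v_i\,[\mathsf{dec}\,P,\mathsf{inc}\,T,\mathsf{inc}\,P]\,v_{i+1}$ for $i<m$,
   - $v_m\,[\mathsf{dec}\,P,\mathsf{inc}\,Z_1,\mathsf{skip}]\,r_1$.

3. *Reset.* Add the paths
   - $r_j\,[\mathsf{dec}\,Z_j,\mathsf{skip},\mathsf{skip}]\,r_j$ for $j\le4$,
   - $r_j\,[\mathsf{zero}\,Z_j,\mathsf{inc}\,Z_{j+1},\mathsf{skip}]\,r_{j+1}$ for $j\le3$,
   - $r_4\,[\mathsf{zero}\,Z_4,\mathsf{skip},\mathsf{skip}]\,s$.

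(a) Adding a path of length four with a fresh interior creates no undirected cycle of length at most three.

(b) The *reset part* consists of the nodes $r_j$ and the fresh nodes of step 3. Outside it, $T$ is never decremented and every cycle increments $T$. So a bounded infinite computation visits the reset part infinitely often. It cannot stay there forever, since the only cycles inside are the four decrementing ones. Hence it passes through the whole reset part infinitely often, and each pass ends in $(s,\mathbf 0)$.

After such a pass, $P=0$ blocks every tour path except the one from $\mathit{halt}$ to $v_1$. The computation therefore follows $M$ from its initial configuration, and must reach $\mathit{halt}$ in order to return to the reset part. At that moment $T\le n$ is the number of steps of $M$.

(c) Run $M$, then the whole tour, then the reset part. The counter $Z_j$ is positive on arrival at $r_j$, so each decrementing cycle is used.

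(d) Decrements of $Z_1$, $Z_2$ and $T$ start at original nodes of $M$ or at nodes $r_j$, and all edges into these nodes are labelled $\mathsf{skip}$. Increments of $P$ end at fresh nodes of steps 2 and 3 whose only outgoing edge is labelled $\mathsf{skip}$. ∎

**The templates.** Let $V$ be the node set of $G$. The states of $B$ are $\mathsf{init}$, a state $w$, the nodes in $V$, and the four counters. The value of a counter is the number of processes in it. For an edge $e$ define:

- $\mathrm{to}(e)=Z$ if $e$ is labelled $\mathsf{inc}\,Z$, and $\mathrm{to}(e)=\mathsf{init}$ otherwise;
- $\mathrm{from}(e)=Z$ if $e$ is labelled $\mathsf{dec}\,Z$, and $\mathrm{from}(e)=\mathsf{init}$ otherwise;
- $\mathrm{test}(e)=\{Z\}$ if $e$ is labelled $\mathsf{zero}\,Z$, and $\mathrm{test}(e)=\emptyset$ otherwise.

The transitions of $B$ are as follows.

| Name | Transition | Excluded states | For every |
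|---|---|---|---|
| open $e$ | $v\to\mathrm{to}(e)$ | $\{u\}\cup\mathrm{test}(e)$ | edge $e$ from $u$ to $v$ |
| close $e$ | $\mathrm{from}(e)\to u$ | $\{u,v\}$ | edge $e$ from $u$ to $v$ |
| setup | $\mathsf{init}\to v$ | $\{v,w\}$ | $v\in V$ |
| quit | $q\to w$ | none | state $q\ne w$ |
| alarm | $w\to w$ | $\{u,v\}$ | distinct non-adjacent $u,v\in V$ |

The template $A$ has one state. It has a loop with guard $\neg\{w\}$, and a loop with each alarm guard. Every guard excludes at most two states.

Call an empty state of $V$ a *hole*. Every transition into a state $v\in V$ excludes $v$, so each node holds at most one process. Call a global state *quiet* if $w$ is occupied and any two holes are adjacent in $G$. Then:

> (∗) $B$-processes outside $w$ are always enabled. The process $A$, and any process in $w$, is disabled exactly in the quiet states.

*Proof of Theorem 2.* **Item 1.** If some $B$-process is outside $w$, it is enabled. Otherwise all nodes are holes. By (a) two of them are non-adjacent, so an alarm is enabled.

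**Item 2.** By (∗), a locally deadlocked run is eventually always quiet. From then on there are no moves of $A$, no alarms and no setups. There are only finitely many quits, because $w$ is never left. So the run has an infinite quiet suffix of open and close moves.

In this suffix there are at most two holes, because $G$ has no triangles. There is at least one, because every open or close move requires a hole.

- Suppose $u$ is the only hole. A close move needs two holes, so the next move opens an edge $e$ from $u$ to some $v$. Afterwards the holes are $u$ and $v$.
- Suppose there are two holes. By (a) they are joined by a unique edge $e$, say from $u$ to $v$. An open move would create a third hole, so the next move closes an edge. Both ends of that edge are holes, so it is $e$. Afterwards $v$ is the only hole.

Thus, after at most one move, the suffix splits into pairs "open $e$, close $e$", and the edges $e$ form an infinite path in $G$. Each pair executes the label of $e$ exactly:

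- for $\mathsf{inc}\,Z$, one process enters $Z$;
- for $\mathsf{dec}\,Z$, one process leaves $Z$;
- for $\mathsf{zero}\,Z$, the open move checks that $Z$ is empty.

No other counter changes. We obtain an infinite computation of $G$ with counters at most $n$, and (b) applies.

**Item 3.** Let $\pi$ be the computation from (c), and let $N$ be the largest sum of counter values along it. Let $n\ge|V|+N$. Use setup moves to fill all nodes except $s$, and then let one process quit. Now simulate $\pi$ over and over by pairs of open and close moves. There are enough processes in $\mathsf{init}$ for this. Whenever one is needed, take the one that has waited there longest.

All states after the quit are quiet, so $A$ and the process in $w$ are deadlocked. Every other process moves infinitely often:

- a process in a node leaves when $\pi$ next enters that node;
- a process in a counter leaves by the end of the current repetition of $\pi$;
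- processes leave $\mathsf{init}$ infinitely often, in order of arrival.

So the run is strong-fair.

Each moving process alternates between nodes and states in $\{\mathsf{init},Z_1,\dots,Z_4\}$. Consider a visit to a counter $Z$. In the first case of (d), the process goes on to a node with no incoming increment edge, and from there to $\mathsf{init}$. In the second case, it came from a node with no outgoing decrement edge, which it had entered from $\mathsf{init}$. So every visit to a counter is within two moves of a visit to $\mathsf{init}$, and the run is initializing.

**Conclusion.** In each variant of the problem, some system of type $(A,B)$ has a deadlock if and only if $M$ halts. For a fixed $n$ the question is decidable, so a computable cutoff would decide halting. ∎

The proof remains valid if $A$ is omitted, so the result also holds for systems of identical processes. It has a further consequence for model checking.

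**Corollary.** *It is undecidable whether $(A,B)^{(1,n)}\models\mathsf A_{strong}\,\mathsf F\,\mathit{done}$ for all $n$, where $(A,B)$ is closed and 2-conjunctive and $\mathit{done}$ is a state of $A$.*

*Proof.* Redirect the loops of $A$ to a new state $\mathit{done}$. In a strong-fair run that avoids $\mathit{done}$, the process $A$ never moves, so it is eventually always disabled. The run is then eventually always quiet, and $M$ halts as in item 2. Conversely, the run of item 3 avoids $\mathit{done}$. ∎

### 7.2 Deadlocks with One Excluded State and Fairness

The fair construction of [12] rotates processes through $\mathsf{init}$. We instead use exchanges to pin one process in each permanently occupied state, and restore fairness at the end. The device of deadlocking a second process by giving it the input of a deadlocked one is taken from [12].

*Proof of Theorem 3.* For a global deadlock, keep two processes from each non-initial state of $B$, or all of them if there are fewer. Add arbitrary processes until there are $c$, and delete the rest. At the end each remaining process sees the same non-initial states as before, so it is disabled.

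Now take a strong-fair locally deadlocked run. Call a process *live* if it moves infinitely often, and *dead* otherwise. By strong fairness there is a moment $d$ from which all dead processes are disabled. So each transition of a dead process, for its final state and input, excludes exactly one state, and the process sees that state at every moment $\ge d$.

Let $K$ be the set of non-initial states of $B$ that hold a live process at every moment $\ge d$.

**Pinning.** For $q\in K$, choose a live process $k_q$ that is in $q$ at moment $d$, and call it the *keeper* of $q$. Call the other live $B$-processes *runners*. Whenever $k_q$ is about to leave $q$, another live process is in $q$, by the definition of $K$. It is a runner, because the other keepers are in their own states. Exchange the future moves of these two processes.

Now keepers never leave their states. Runners still move infinitely often, since an exchange makes the runner move at once. Infinitely many moves start in each $q\in K$. So either $k_q$ takes infinitely many self-loops, or there is a runner $r_q$ that leaves $q$ infinitely often.

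If $q\in K$ holds a dead process, *retire* $k_q$: erase its moves after $d$, which are self-loops, and give it the final input of that dead process. From now on we count it as dead.

**Selection.** Keep $A$. For each non-initial $q\in Q_B$, keep at most two processes:

- If $q$ holds dead processes, keep two of them, or the only one.
- Otherwise, if $q\in K$, keep $k_q$. If $k_q$ moves only finitely often, keep $r_q$ too.

We claim that the kept processes suffice to disable every dead process $p$ from $d$ on. Let $r$ be excluded by a transition of $p$ for its final state and input.

- If $r\in Q_A$, then $A$ stays in $r$.
- If $r\in Q_B$ is not the state of $p$, then $r$ holds a dead process or lies in $K$. So a kept process stays in $r$.
- If $r\in Q_B$ is the state of $p$, then $r$ always held at least two processes, one of them dead. After retirement it holds at least two dead processes. Two are kept, and one of these differs from $p$.

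This proves the claim. If no dead process has been kept so far, keep one; it is in $\mathsf{init}$.

We have kept at most $2|B|-1$ copies of $B$. Equality requires that every non-initial $q$ contributes a keeper and its own runner $r_q$. If this happens and $c=2|B|-2$, we save one runner as follows.

If some $r_q$ visits another non-initial state $q'$ infinitely often, use it as $r_{q'}$ too. Otherwise every $r_q$ eventually shuttles between $q$ and $\mathsf{init}$. Since $|B|\ge3$, there are two such runners $r_q$ and $r_{q'}$. Delete $r_{q'}$. From some moment on, let $r_q$ alternately perform one of its own excursions from $\mathsf{init}$ and a later excursion of $r_{q'}$, each at its original time, and wait in $\mathsf{init}$ in between. This creates no new occupation of a non-initial state, so all guards still hold, and $r_q$ serves both states.

If fewer than $c$ copies are kept, add arbitrary ones; each is dead or a runner. Delete all the others.

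**Restoring fairness.** Reassign the moves of the remaining non-dead $B$-processes after $d$. A move that starts in $q$ is made by the non-dead process in $q$ that has waited longest since its last move. The number of non-dead processes in each state is unchanged at every moment.

Suppose a non-dead process now rests in some $q$ forever. Then only finitely many moves start in $q$, so a non-dead process rested in $q$ forever before the reassignment too. It must have been $k_q$. But then a kept runner leaves $q$ infinitely often, a contradiction.

So every process either moves infinitely often or is eventually always disabled, and at least one is of the second kind. The result is a global deadlock or a strong-fair local deadlock of $(A,B)^{(1,c)}$.

For decidability, add unreachable states if $|B|<3$, and check all $n$ between $n_0$ and $\max\{n_0,2|B|-2\}$. ∎

### 7.3 LTL\X Properties with Fairness

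A *sequential flow instance* consists of a finite set $W$ with a source and a target, and a set of *letters* $a:W\times W\to\{0,1,\omega\}$. Here $\omega$ means unlimited capacity, and pairs that enter the source or leave the target have capacity $0$.

The instance *routes $j$ tokens* if there are a word $a_1\cdots a_m$ and $j$ paths of length $m$ from the source to the target, such that at most $a_i(v,v')$ of the paths go from $v$ to $v'$ in step $i$. We use the following result, stated here for integer flows.

**Theorem (Gimbert, Mascle, Totzke [9]).** *There is a polynomial $\rho$ such that an instance that routes more than $2^{\rho(|W|)}$ tokens routes any number of tokens.*

**Lemma 5 (Monotonicity and Bounding: Conj, LTL\X, Fair).** *Let $L=2^{\rho(5|\mathcal H||B|+2)}$. If $(A,B)^{(1,n)}\models\mathsf E_{uncond}\,h$ for some $n>k+|B|L$, then this holds for all $n\ge k$.*

*Proof.* Call $A,B_1,\dots,B_k$ *observed*. By deletion and stutter invariance, $\mathsf E_{uncond}\,h$ holds exactly when there is a run in which $\mathcal H$ accepts the observed moves and all unobserved processes move infinitely often.

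Let $z$ be an accepting state of $\mathcal H$, and let $q\in Q_B$. A *$(z,q)$-lasso of width $j$* is a sequence of moves of $(A,B)^{(1,k+j)}$, together with a path of $\mathcal H$ on its observed moves, that has two parts:

- The prefix leads from the initial state to one where $\mathcal H$ is in $z$ and all $j$ unobserved processes are in $q$.
- The loop returns to this situation. It contains an observed move, and a move of each unobserved process.

Repeating the loop shows that $(A,B)^{(1,k+j)}\models\mathsf E_{uncond}\,h$.

Take a witnessing run for $n>k+|B|L$ and an accepting path of $\mathcal H$ on it. Some global state occurs infinitely often together with the same accepting state $z$. Choose two occurrences between which every process moves. In this global state, more than $L$ unobserved processes share a state $q$. Deleting the other unobserved processes gives a $(z,q)$-lasso of width greater than $L$.

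We encode $(z,q)$-lassos as sequential flows. Let $W$ consist of a source, a target, and all triples $(y,r,\tau)$, where $y$ is a state of $\mathcal H$, $r\in Q_B$, and $\tau$ is one of five tags. The tag is either $\mathit{pre}$, meaning that we are in the prefix, or a subset of $\{o,m\}$. The mark $o$ records an observed move in the loop, and $m$ records a move of this process in the loop. We write $\tau+o$ and $\tau+m$ for adding a mark, where $\mathit{pre}$ stays unchanged.

The letters are as follows. Capacities not mentioned are $0$.

1. There are three letters with a single pair of capacity $\omega$ each: from the source to $(y_0,\mathsf{init},\mathit{pre})$, from $(z,q,\mathit{pre})$ to $(z,q,\emptyset)$, and from $(z,q,\{o,m\})$ to the target.
2. Consider a transition of $\mathcal H$ from $y$ to $y'$ that reads a move with guard $\neg X$. Its letter has capacity $\omega$ from $(y,r,\tau)$ to $(y',r,\tau+o)$, for all $r\notin X$ and all $\tau$.
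3. Consider a state $y$, a tag $\tau$, and a transition $r\to r'$ of $B$ whose guard $\neg X$ excludes no local state recorded in $y$. Its letter has capacity $\omega$ on the loops at all $(y,r'',\tau')$ with $r''\notin X$. It has capacity $1$ from $(y,r,\tau)$ to $(y,r',\tau+m)$, unless this pair is one of those loops.

Identify tokens with unobserved processes. All tokens always agree on $y$, and they pass from the prefix to the loop together. A letter of type 2 can be applied exactly when no token is in an excluded state. A letter of type 3 either changes nothing, or lets one token take the transition while no other process is in an excluded state. Hence, for $j\ge1$, the instance routes $j$ tokens exactly when a $(z,q)$-lasso of width $j$ exists.

We have $|W|=5|\mathcal H||B|+2$, and the instance routes more than $L$ tokens. So lassos of every positive width exist. The case $n=k$ follows by deletion. ∎

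It follows that $k+|B|L+1$ is a cutoff, which is the first part of Theorem 4. The second part follows from the next statement.

**Tightness 2 (Conj, LTL\X, Fair).** *For every $b\ge3$ there are templates with $|A|=|B|=b$ such that $(A,B)^{(1,n)}$ has an unconditionally fair run exactly when $n\le2^{b-3}$.*

*Proof.* Let $d=b-1$. The states of $A$ are $\mathsf{init}_A,\mathit{idle},g_2,\dots,g_d$, and the states of $B$ are $\mathsf{init},q_1,\dots,q_d$. The transitions are:

| Template | Transition | Excluded states |
|---|---|---|
| $A$ | $\mathsf{init}_A\to\mathit{idle}$ | $q_1,\dots,q_d$ |
| $A$ | $\mathit{idle}\to g_i$ | $q_i$ |
| $A$ | $g_i\to\mathit{idle}$ and $\mathit{idle}\to\mathit{idle}$ | none |
| $B$ | $\mathsf{init}\to q_1$ | $q_1,g_2,\dots,g_d$ |
| $B$ | $q_j\to q_i$ for $j<i$ | $\mathit{idle}$ and all $g_l$ with $l\ne i$ |
| $B$ | $q_d\to q_d$ | none |

In a fair run $A$ must move first, since no $B$-process can return to $\mathsf{init}$. Put $c_1=1$, and $c_i=\sum_{j<i}c_j=2^{i-2}$ for $i\ge2$.

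We claim that $q_i$ never holds more than $c_i$ processes. This is clear for $i=1$. For $i\ge2$, processes enter $q_i$ only while $A$ is in $g_i$. At the start of such a period $q_i$ is empty, and during it no process leaves $\mathsf{init}$. So $q_i$ receives at most the processes that were in $q_1,\dots,q_{i-1}$, and the claim follows by induction. In a fair run all $B$-processes end in $q_d$, so $n\le c_d=2^{b-3}$.

Conversely, empty states $q_1,\dots,q_i$ can be filled to their capacities recursively: fill $q_1,\dots,q_{i-1}$, move all these processes to $q_i$, and fill $q_1,\dots,q_{i-1}$ again. For $n=c_d$, fill $q_1,\dots,q_{d-1}$ and move all processes to $q_d$. Then let $A$ return to $\mathit{idle}$, and let all processes take their self-loops in turn. Smaller $n$ follow by deletion. ∎

## 8 Conclusion

The optimal deadlock cutoff for disjunctive systems without fairness is $|B|+1$. For conjunctive systems, the two restrictions in [1, 12] play different roles. The restriction to 1-conjunctive guards is what makes deadlock detection decidable, and it cannot be relaxed even to two excluded states. The restriction to initializing runs is not needed for decidability, but without it the cutoffs for fair LTL\X properties grow exponentially.

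Two quantitative questions remain. The exponents in the two bounds of Theorem 4 do not match. Also, Theorem 3 proves only the bounding direction. This suffices to decide the problem, but it does not determine from which size on the answer becomes constant.

## References

1. S. Außerlechner, S. Jacobs, A. Khalimov. Tight cutoffs for guarded protocols with fairness. VMCAI 2016, LNCS 9583, 476–494.
2. V. Blondel, J. Cassaigne, C. Nichitiu. On the presence of periodic configurations in Turing machines and in counter machines. *Theoretical Computer Science* 289, 2002.
3. T. Colcombet, N. Fijalkow, P. Ohlmann. Controlling a random population. FoSSaCS 2020. arXiv:1911.01195.
4. E. A. Emerson, V. Kahlon. Reducing model checking of the many to the few. CADE 2000, LNCS 1831, 236–254.
5. E. A. Emerson, V. Kahlon. Model checking guarded protocols. LICS 2003, 361–370.
6. J. Esparza, A. Finkel, R. Mayr. On the verification of broadcast protocols. LICS 1999, 352–359.
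7. J. Esparza, M. Raskin, C. Weil-Kennedy. Parameterized analysis of immediate observation Petri nets. Petri Nets 2019. arXiv:1902.03025.
8. L. R. Ford, D. R. Fulkerson. *Flows in Networks*. Princeton University Press, 1962.
9. H. Gimbert, C. Mascle, P. Totzke. Optimal sequential flows. ICALP 2026, LIPIcs 374, 98:1–98:18. Full version: arXiv:2511.13806.
10. S. Jacobs, M. Sakr. Analyzing guarded protocols: better cutoffs, more systems, more expressivity. VMCAI 2018. arXiv:1707.01369.
11. S. Jacobs, M. Sakr, M. Völp. Automatic repair and deadlock detection for parameterized systems. FMCAD 2022. arXiv:2111.03322.
12. A. Khalimov. *Reactive Synthesis: Branching Logics and Parameterized Systems*. Dissertation, Graz University of Technology, 2018. arXiv:1808.09430.
13. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
14. M. Raskin, C. Weil-Kennedy. Efficient restrictions of immediate observation Petri nets. 2020. arXiv:2007.09189.
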